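\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\Mat}{\mathbb M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Puk}{\operatorname{Puk}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}

\title{THE RANGE OF THE PUK\'ANSZKY INVARIANT\\ IN FREE GROUP FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
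The Puk\'anszky invariant of a masa $A$ in a separable $\mathrm{II}_1$ factor $M$ is the set of multiplicities, finite or infinite, that appear in the $A$--bimodule $L^2(M)\ominus L^2(A)$. Dykema, Sinclair and Smith showed that every subset of $\N\cup\{\infty\}$ containing $\infty$ arises in the free group factors. We prove that no other set does. More precisely, if $M$ has positive $1$--bounded entropy, then $L^2(M)$ contains infinitely many orthogonal copies of the coarse bimodule over any two diffuse abelian subalgebras. In the other direction, each set containing $\infty$ is the invariant of a continuum of nonconjugate singular masas in every separable $\mathrm{II}_1$ factor.

We also identify the measure--multiplicity invariants of masas in a free group factor. They are those invariants from the hyperfinite factor whose multiplicity is infinite almost everywhere for the product measure, and they are exactly the ones that occur in all separable $\mathrm{II}_1$ factors.
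\end{abstract}

\section{Introduction}\label{sec1}

Let $A$ be a maximal abelian self-adjoint subalgebra (masa) of a separable $\mathrm{II}_1$ factor $M$. The left and right actions of $A$ on $L^2(M)\ominus L^2(A)$ generate an abelian von Neumann algebra. The multiplicities of this algebra form a nonempty subset $\Puk(A)$ of $\N\cup\{\infty\}$, the invariant of Puk\'anszky, \cite{Puk}. Dykema, Sinclair and Smith, \cite[Theorem 3.3]{DSS}, realized every set containing $\infty$ by a singular masa in $L(\F_k*\Gamma)$, for $2\le k\le\infty$ and any countable group $\Gamma$. White, \cite{W}, then obtained all nonempty sets in the hyperfinite factor $R$, and all sets containing $\infty$ in any separable McDuff factor. Popa, \cite{PCoarse}, obtained $\{\infty\}$ in every separable $\mathrm{II}_1$ factor. In a free group factor $\Puk(A)$ is known to be unbounded, \cite{D,GP} (see also \cite[Section 1]{HJK}), and this leaves undecided every infinite subset of $\N$. In this paper we exclude all of these sets, so that \emph{a set is the Puk\'anszky invariant of a masa in a free group factor if and only if it contains $\infty$}.

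Several earlier results bear on the bimodule $L^2(M)$ when $M$ is a free group factor. Voiculescu, \cite[Corollary 7.6]{V}, showed that its spectral measure over a masa is never singular with respect to the product measure, and Hayes, \cite{H}, extended this by means of the $1$--bounded entropy $h$. Dykema and Mukherjee, \cite{DM}, remarked that the whole coarse bimodule is present in all known examples. The closest result is due to Popa, \cite{PTight}: over a pair of hyperfinite \emph{subfactors}, $L^2(M)$ has a coarse summand of infinite multiplicity. This does not settle the question for masas, since a masa need not lie in any hyperfinite subfactor. Finally, Hayes, Jekel and Kunnawalkam Elayavalli, \cite{HJK}, proved that the complement of a maximal amenable subalgebra embeds in a multiple of the coarse bimodule, without determining the multiplicity.

The second section fixes notation for bimodules. In the third we prove Theorem \ref{thm:coarse}: if $h(M)>0$ and $A,B\subseteq M$ are diffuse and abelian, then the multiplicity function of the $A$--$B$ bimodule $L^2(M)$ is infinite almost everywhere for the product measure. Counting microstates in this way, and improving the count by passing to small corners, are ideas from \cite{V,D,GP,H}. The additional difficulty here is that a set of positive measure on which the multiplicity is bounded may contain no product set of positive measure. We work near a density point of this set, and show that the remainder of a small square contributes to the count only in proportion to its area, however large its multiplicity.

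In the fourth section we deduce from \cite{PCoarse} that every diffuse amenable algebra embeds coarsely in every separable $\mathrm{II}_1$ factor. The fifth section uses this to move examples from \cite{DSS} into an arbitrary factor, and contains the main result, Theorem \ref{thm:main}. It gives the exact range of the invariant whenever $h(M)>0$, and in particular for $L(\F_k*\Gamma)$ with $\Gamma$ hyperlinear. For other groups $\Gamma$ we prove only the existence half.

The last section concerns the finer measure--multiplicity invariant of \cite{NS,DSS}. Theorem \ref{thm:mm} describes its values in a free group factor in terms of its values in $R$, and shows that each of them occurs in every separable $\mathrm{II}_1$ factor.

All von Neumann algebras, apart from one ultraproduct, have separable predual. Each carries a fixed faithful normal tracial state $\tau$, and embeddings preserve these traces. Singular masas are automatically strongly singular, \cite{SSWW}, so we use only the former term. An isomorphism between the free group factors has been announced in \cite{OAI}; nothing below depends on it.

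\section{Bimodules over abelian algebras}\label{sec2}

Let $\I=[0,1)$, and let $\lambda$ and $\lambda^2$ be Lebesgue measure on $\I$ and $\I^2$. A diffuse abelian algebra will be identified with $L^\infty(\I,\lambda)$ by a trace preserving isomorphism. If $A$ and $B$ are two such algebras, then a separable $A$--$B$ bimodule $\Hc$ carries a projection valued Borel measure $\Phi$ on $\I^2$, determined by
\[
\Phi(S\times T)\xi=1_S\,\xi\,1_T .
\]
We write $\Phi(f)$ for the integral of a bounded Borel function $f$. The measure class and multiplicity function of $\Phi$ determine $\Hc$ up to isomorphism; see \cite[Section 5]{DSS}. The \emph{coarse} bimodule is $\Cc=L^2(A)\otimes L^2(B)=L^2(\I^2,\lambda^2)$, and $\Cc^n$ is the direct sum of $n$ copies of it, $1\le n\le\infty$. The subbimodule \emph{generated} by $\xi_1,\dots,\xi_k$ is the closed span of the sets $A\xi_sB$.

\begin{lem}\label{lem:mult}
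Let $\Hc$ be an $A$--$B$ bimodule.
\begin{itemize}
\item[(i)] If $\Hc$ contains a copy of $\Cc^\infty$, then $\Hc\oplus\Kc\cong\Hc$ for every subbimodule $\Kc$ of $\Cc^\infty$.
\item[(ii)] If it does not, then there are $k\in\N$ and a Borel set $Z\subseteq\I^2$ such that $\lambda^2(Z)>0$ and $\Phi(Z)\Hc$ is generated by $k$ vectors.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both $\Cc^\infty\oplus\Kc$ and $\Cc^\infty$ have measure class $[\lambda^2]$ and multiplicity $\infty$, so they are isomorphic.

(ii) By the Lebesgue decomposition and multiplicity theory, there are a $\lambda^2$--null Borel set $Z_0$ and a Borel function $m\colon\I^2\to\{0,1,\dots,\infty\}$ with
\[
\Phi(\I^2\setminus Z_0)\Hc\cong\bigoplus_{j\ge1}L^2(\{m\ge j\},\lambda^2).
\]
This would be $\Cc^\infty$ if $m$ were infinite almost everywhere. Hence $Z=\{m\le k\}\setminus Z_0$ has positive measure for some $k\in\N$. The indicator functions of $Z\cap\{m\ge j\}$, $1\le j\le k$, generate $\Phi(Z)\Hc$.
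\end{proof}

\begin{lem}\label{lem:graph}
Let $A\subseteq P\subseteq M$, with $A$ diffuse and abelian.
\begin{itemize}
\item[(i)] If a unitary $u\in M$ normalizes $A$, then $u\in\Phi(G)L^2(M)$, where $G$ is the graph of a Borel map $\I\to\I$.
\item[(ii)] Suppose that the $A$--bimodule $L^2(M)\ominus L^2(P)$ embeds in $\Cc^\infty$. If $A$ is a masa in $P$, then it is a masa in $M$, and it is singular in $M$ if it is singular in $P$.
\end{itemize}
\end{lem}

\begin{proof}
(i) There is a measure preserving Borel map $\phi$ with $ubu^*=b\circ\phi$ for $b\in A$. Then $\langle aub,u\rangle=\int a(s)b(\phi(s))\,d\lambda(s)$ for $a,b\in A$, so the spectral measure of $u$ is carried by the graph of $\phi$.

(ii) Graphs are $\lambda^2$--null, so (i) places every normalizing unitary in $P$. This applies in particular to the unitaries of $A'\cap M$.
\end{proof}

\section{Masas in factors of positive entropy}\label{sec3}

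We first recall the $1$--bounded entropy of Jung and Hayes, \cite{J,H}, in its orbital form, \cite[Appendix A]{H}, \cite[Appendix A]{HJK}. For a tuple $x=(x_1,\dots,x_n)$ put $\|x\|_2^2=\sum_l\|x_l\|_2^2$, always with normalized traces. Multiplication of a tuple by an operator is entrywise.

Let $x=(x_1,\dots,x_n)$ and $y$ be finite tuples of self-adjoint contractions in $M$. Consider tuples $(X,Y)$ of self-adjoint $N\times N$ matrices of norm at most $2$ whose moments of degree at most $m$ are within $\gamma$ of those of $(x,y)$. The set of all $X$ which occur in such a pair is denoted $\Gamma(x:y;m,\gamma,N)$. For $\Lambda\subseteq(\Mat_N)^n$, let $K_\vp(\Lambda)$ be the least number of closed $\|\cdot\|_2$--balls of radius $\vp$ whose union meets the unitary conjugacy class of every element of $\Lambda$. Then
\begin{equation}\label{eq:h}
h(M)=\sup_{x,\vp}\ \inf_{y,m,\gamma}\ \limsup_{N\to\infty}\frac1{N^2}\log K_\vp\big(\Gamma(x:y;m,\gamma,N)\big).
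\end{equation}
If $N_1$ and $N_2$ are diffuse and embed in an ultrapower of $R$, then $h(N_1*N_2)=\infty$; this follows from \cite[Lemma 3.7]{J} and is recorded, with further examples, in \cite{CIK}. Writing $L(\F_k*\Gamma)=L(\Z)*L(\F_{k-1}*\Gamma)$, we obtain
\begin{equation}\label{eq:hfree}
h(L(\F_k*\Gamma))=\infty\qquad(2\le k\le\infty,\ \Gamma\text{ countable and hyperlinear}).
\end{equation}

The next two lemmas show how the absence of $\Cc^\infty$ constrains finite tuples in $M$. It is essential that the integer $k$ in the first one is independent of $\delta$ and $r$.

\begin{lem}\label{lem:corner}
Let $A$ and $B$ be diffuse abelian subalgebras of a $\mathrm{II}_1$ factor $M$, and suppose that the $A$--$B$ bimodule $L^2(M)$ contains no copy of $\Cc^\infty$. Then there is $k\in\N$ such that, for each $\delta>0$, the following exist for arbitrarily large $r\in\N$:
\begin{itemize}
\item[(i)] a factorization $M=\Mat_r\otimes M_0$ and diffuse abelian subalgebras $A_0,B_0\subseteq M_0$;
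\item[(ii)] a Borel set $W\subseteq\I^2$ with $\lambda^2(W)<\delta$ such that $\Phi_0(W^c)L^2(M_0)$ is generated by $k$ vectors. Here $\Phi_0$ is the spectral measure of the $A_0$--$B_0$ bimodule $L^2(M_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $k$ and $Z$ from Lemma \ref{lem:mult}(ii). By the dyadic Lebesgue density theorem, for every sufficiently large power $r$ of $2$ there are dyadic intervals $I,J$ of length $1/r$ with
\[
\lambda^2((I\times J)\setminus Z)<\delta/r^2.
\]
The projections $p=1_I\in A$ and $q=1_J\in B$ have trace $1/r$, so $uqu^*=p$ for some unitary $u\in M$. Put $M_0=pMp$, $A_0=Ap$ and $B_0=u(Bq)u^*$. Then $M\cong\Mat_r\otimes M_0$. Up to a scalar, $\xi\mapsto\xi u^*$ is a bimodule isomorphism from $pL^2(M)q$ onto $L^2(M_0)$.

Identify $A_0$ and $B_0$ with $L^\infty(\I)$ by rescaling $I$ and $J$, and let $W$ be the rescaled copy of $(I\times J)\setminus Z$. If $\xi_1,\dots,\xi_k$ generate $\Phi(Z)L^2(M)$, then the vectors $p\xi_squ^*$ generate $\Phi_0(W^c)L^2(M_0)$.
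\end{proof}

\begin{lem}\label{lem:linear}
In the situation of Lemma \ref{lem:corner}, let $x\in M^n$ and $\vp>0$. There are a factorization $M_0=\Mat_d\otimes M_1$, a unitary $w\in M_0$, a linear subspace $L\subseteq(\Mat_r\otimes\Mat_d)^n$ and a tuple $v\in L\otimes M_1\subseteq M^n$ such that
\begin{equation}\label{eq:linear}
\dim L\le\Big(n\delta+\frac k{r^2}\Big)(rd)^2,\qquad \|x-vw^*\|_2<\vp .
\end{equation}
Here $M_0$ is identified with $1\otimes M_0\subseteq M$.
\end{lem}

\begin{proof}
Write $x_l=\sum_{i,j}e_{ij}\otimes z_{lij}$ with $z_{lij}\in M_0$. We abbreviate the index $(l,i,j)$ to $t$, and put $\theta=\vp/\sqrt{nr}$. Let $\xi_1,\dots,\xi_k$ generate $\Phi_0(W^c)L^2(M_0)$. Dyadic step functions are strongly dense in $A_0$ and $B_0$, so there are dyadic step functions $f_{t,s}$ on $\I^2$ with
\begin{equation}\label{eq:step}
\Big\|\Phi_0(W^c)z_t-\sum_{s=1}^k\Phi_0(f_{t,s})\xi_s\Big\|_2<\frac\theta2\qquad\text{for all }t.
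\end{equation}
These are finitely many bounded functions. We may therefore replace each $\xi_s$ by a nearby element $y_s\in M_0$ and retain \eqref{eq:step}.

Next approximate $W$, with respect to the finite measure
\[
S\mapsto\lambda^2(S)+\sum_t\|\Phi_0(S)z_t\|_2^2,
\]
by a finite union $W_1$ of dyadic squares. We can arrange that $\lambda^2(W_1)<\delta$ and that $\|\Phi_0(W\setminus W_1)z_t\|_2<\theta/2$ for all $t$. Define
\[
z_t'=\Phi_0(W_1)z_t+\Phi_0(W_1^c)\sum_s\Phi_0(f_{t,s})y_s .
\]
Then
\[
z_t-z_t'=\Phi_0(W\setminus W_1)z_t+\Phi_0(W_1^c)\Big(\Phi_0(W^c)z_t-\sum_s\Phi_0(f_{t,s})y_s\Big)
\]
has norm less than $\theta$. Consequently the tuple $x'$ with entries $x'_l=\sum_{i,j}e_{ij}\otimes z'_{lij}$ satisfies
\[
\|x-x'\|_2^2=\frac1r\sum_t\|z_t-z_t'\|_2^2<nr\theta^2=\vp^2 .
\]

Choose a power $d$ of $2$ so that $1_{W_1}$ and all the $f_{t,s}$ are constant on the dyadic squares of side $1/d$. Index these squares by $(a,b)\in\{1,\dots,d\}^2$, and let $\Omega$ be the set of indices of those in $W_1$. Thus $|\Omega|<\delta d^2$. Let $p_a\in A_0$ and $q_b\in B_0$ be the projections of the dyadic intervals of length $1/d$. They all have trace $1/d$ in the factor $M_0$. So there are a factorization $M_0=\Mat_d\otimes M_1$ with $p_a=e_{aa}\otimes1$, and a unitary $w\in M_0$ with $q_b=wp_bw^*$ for all $b$.

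Put $v=x'w$. We have
\begin{equation}\label{eq:blocks}
z_t'w=\sum_{(a,b)\in\Omega}p_az_twp_b+\sum_{(a,b)\notin\Omega}\ \sum_{s=1}^kf_{t,s}(a,b)\,p_ay_swp_b ,
\end{equation}
and $p_aM_0p_b=e_{ab}\otimes M_1$. Let $L$ be spanned by the following two families of tuples. The first consists of those with a single nonzero entry, equal to $e_{ij}\otimes e_{ab}$ for some $i,j$ and some $(a,b)\in\Omega$. The second consists of
\[
\Big(\sum_{i,j}f_{(l,i,j),s}(a,b)\,e_{ij}\otimes e_{ab}\Big)_{l=1}^n,\qquad 1\le s\le k,\quad(a,b)\notin\Omega .
\]
The element $p_ay_swp_b$ does not depend on $t$, so \eqref{eq:blocks} shows that $v\in L\otimes M_1$. The two families have at most $nr^2|\Omega|$ and $kd^2$ members respectively, which gives \eqref{eq:linear}.
\end{proof}

\begin{thm}\label{thm:coarse}
Let $M$ be a $\mathrm{II}_1$ factor with $h(M)>0$, and let $A$ and $B$ be diffuse abelian subalgebras of $M$. Then the $A$--$B$ bimodule $L^2(M)$ contains a copy of $\Cc^\infty$.
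\end{thm}

\begin{proof}
Suppose not, and let $k$ be given by Lemma \ref{lem:corner}. We show that $h(M)\le0$. Fix an $n$--tuple $x$ of self-adjoint contractions and $\vp\in(0,1)$. Let $\delta>0$, let $r$ be one of the integers provided by Lemma \ref{lem:corner}, and apply Lemma \ref{lem:linear} to obtain $d$, $w$, $L$ and $v$. Expand $v$ in a basis of $L$, with coefficients in $M_1$. Choose a finite tuple $y$ of self-adjoint contractions whose linear span contains these coefficients, the unitary $w$, and the algebra $\Mat_r\otimes\Mat_d$.

For $N\ge rd$ put $N'=\lfloor N/rd\rfloor$, and regard $\Mat_r\otimes\Mat_d\otimes\Mat_{N'}$ as the upper left corner of $\Mat_N$. Let
\[
L_N=L\otimes\Mat_{N'}\subseteq(\Mat_N)^n,\qquad G_N=1\otimes\mathcal U(\Mat_d\otimes\Mat_{N'})\subseteq\Mat_N .
\]
We claim that there are $m$ and $\gamma$ such that, for all large $N$, every $X\in\Gamma(x:y;m,\gamma,N)$ satisfies
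\begin{equation}\label{eq:claim}
\|UXU^*-VT\|_2<\vp\quad\text{for some }U\in\mathcal U(\Mat_N),\ V\in L_N,\ T\in G_N .
\end{equation}

If the claim fails, there are $N_j\to\infty$ and $X_j\in\Gamma(x:y;j,1/j,N_j)$ which violate \eqref{eq:claim}. Fix a free ultrafilter $\omega$ and let $\Mc=\prod_\omega\Mat_{N_j}$ be the tracial ultraproduct. The $X_j$, together with the accompanying matrices for $y$, define a trace preserving embedding $\pi\colon W^*(x,y)\to\Mc$ with $\pi(x)=(X_j)$. The traces of the chosen corners tend to $1$, so
\[
\Mc=\Mat_r\otimes\Mat_d\otimes\Mc_1,\qquad \Mc_1={\textstyle\prod_\omega}\Mat_{N_j'} .
\]
Since $\Mc$ is a $\mathrm{II}_1$ factor, there is a unitary $U\in\Mc$ such that $\pi'=U\pi(\cdot)U^*$ is the identity on $\Mat_r\otimes\Mat_d$. The coefficients of $v$ commute with this algebra, so $\pi'(v)\in L\otimes\Mc_1$. Likewise $w$ commutes with $\Mat_r$, so $\pi'(w^*)$ is a unitary of $1\otimes\Mat_d\otimes\Mc_1$. Represent $U$, $\pi'(v)$ and $\pi'(w^*)$ by unitaries $U_j$, tuples $V_j\in L_{N_j}$ and elements $T_j\in G_{N_j}$. Then
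\[
\lim_{j\to\omega}\|U_jX_jU_j^*-V_jT_j\|_2=\|x-vw^*\|_2<\vp .
\]
This contradicts the choice of the $X_j$ and proves the claim.

It remains to count. In \eqref{eq:claim} we have $\|V\|_2=\|VT\|_2\le\rho$, where $\rho=2\sqrt n+1$. By comparison of volumes, a subset of a ball of radius $a$ in a complex normed space of dimension $D$ contains a $b$--net with at most $(1+2a/b)^{2D}$ points. Take an $\vp$--net for $\|\cdot\|_2$ in the ball of radius $\rho$ of $L_N$, and an $(\vp/\rho)$--net for the operator norm in $G_N$. If $V'$ and $T'$ are points of these nets closest to $V$ and $T$, then
\[
\|VT-V'T'\|_2\le\|V\|_2\|T-T'\|+\|V-V'\|_2\le2\vp .
\]
By \eqref{eq:linear}, $\dim L_N\le(n\delta+k/r^2)N^2$, while $G_N$ lies in a space of dimension $(dN')^2\le N^2/r^2$. Hence, for large $N$,
\begin{equation}\label{eq:count}
\frac1{N^2}\log K_{3\vp}\big(\Gamma(x:y;m,\gamma,N)\big)\le2\Big(n\delta+\frac{k+1}{r^2}\Big)\log\Big(1+\frac{2\rho}\vp\Big).
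\end{equation}
The numbers $k$, $n$, $\rho$ and $\vp$ were fixed before $\delta$ and $r$. So the right side of \eqref{eq:count} can be made arbitrarily small, and the infimum in \eqref{eq:h} is at most $0$ for $x$ and $3\vp$. As $x$ and $\vp$ were arbitrary, $h(M)\le0$.
\end{proof}

\begin{cor}\label{cor:infty}
Let $A$ be a masa in a $\mathrm{II}_1$ factor $M$ with $h(M)>0$. Then the part of $L^2(M)\ominus L^2(A)$ which is absolutely continuous with respect to $\lambda^2$ is isomorphic to $\Cc^\infty$. In particular, $\infty\in\Puk(A)$.
\end{cor}

\begin{proof}
The bimodule $L^2(A)$ is carried by the diagonal, which is $\lambda^2$--null. So the copy of $\Cc^\infty$ in Theorem \ref{thm:coarse} lies in the absolutely continuous part of $L^2(M)\ominus L^2(A)$. This part therefore has measure class $[\lambda^2]$ and multiplicity $\infty$.
\end{proof}

\section{Coarse embeddings of amenable algebras}\label{sec4}

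For a tracial von Neumann algebra $P$, put $\Cc_P=L^2(P)\otimes L^2(P)$. A separable $P$--bimodule embeds in $\Cc_P^\infty$ exactly when its two actions extend to a normal representation of $P\vt P\op$. As in \cite{PCoarse}, an inclusion $P\subseteq N$ is called \emph{coarse} if $L^2(N)\ominus L^2(P)$ has this property; we allow $P=N$. The description by normal representations gives the following at once.
\begin{itemize}
\item[(a)] If $P\subseteq Q$ and $Q\subseteq N$ are coarse, then so is $P\subseteq N$.
\item[(b)] If $P\subseteq N$ is coarse, then so are $\Mat_n\otimes P\subseteq\Mat_n\otimes N$ and $fPf\subseteq fNf$, for any nonzero projection $f\in P$.
\item[(c)] A countable direct sum of coarse inclusions is coarse.
\end{itemize}
We will use the following theorem of Popa.

\begin{thm}[{\cite[Theorem 1.1]{PCoarse}}]\label{thm:popa}
Every separable $\mathrm{II}_1$ factor contains a coarse subfactor isomorphic to $R$.
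\end{thm}

The next lemma is a variant of the wreath product examples in \cite[2.5.3]{PCoarse}.

\begin{lem}\label{lem:wreath}
Let $H$ be a countably infinite amenable group and let $G=\Z\wr H$. Then $L(G)\cong R$, the inclusion $L(H)\subseteq L(G)$ is coarse, and $\ell^2(G\setminus H)$ contains a copy of $\Cc_{L(H)}^\infty$.
\end{lem}

\begin{proof}
The group $G$ is amenable and i.c.c., so $L(G)\cong R$ by \cite{C}. Each nontrivial double coset has the form $HfH$, where $f\colon H\to\Z$ is nonzero and finitely supported. The stabilizer of $f$ for the left--right action of $H\times H$ is isomorphic to the group of translations fixing $f$, which is finite. Thus $\ell^2(HfH)$ embeds in $\ell^2(H\times H)=\Cc_{L(H)}$. The functions $j\delta_e$, $j\in\N$, lie in distinct double cosets and have trivial stabilizers, so each contributes a full copy of $\Cc_{L(H)}$.
\end{proof}

\begin{thm}\label{thm:embed}
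Let $P$ be a diffuse amenable tracial von Neumann algebra and let $M$ be a $\mathrm{II}_1$ factor, both separable. There is a trace preserving embedding $P\subseteq M$ such that $L^2(M)\ominus L^2(P)\cong\Cc_P^\infty$.
\end{thm}

\begin{proof}
We first embed $P$ coarsely in $R$. By \cite{C}, $P$ is a countable direct sum of algebras $P_i$, with weights $\alpha_i>0$ of sum $1$, where each $P_i$ is isomorphic to $R$, to $L(\Z)\vt R$ or to some $\Mat_n\otimes L(\Z)$. Let $S_\infty$ be the group of finitary permutations of $\N$, so that $L(S_\infty)\cong R$. Lemma \ref{lem:wreath}, for $H=\Z\times S_\infty$ and $H=\Z$, and (b) show that each $P_i$ embeds coarsely in $R$. By (a) and (c), it is now enough to embed $\bigoplus_iR$, with weights $\alpha_i$, coarsely in $R$.

Taking $H=(\Z/2\Z)\times S_\infty$ gives a coarse inclusion $R\oplus R\subseteq R$ with equal weights. For $0<\alpha<1$, cut this by a projection $f_1\oplus f_2$ whose components have traces $\alpha/2$ and $(1-\alpha)/2$ in the large factor. By (b), we obtain a coarse inclusion $R\oplus R\subseteq R$ with weights $\alpha$ and $1-\alpha$.

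Starting from $N_0=R$, we can therefore choose successive coarse inclusions
\[
R_i\oplus N_i\subseteq N_{i-1},\qquad R_i\cong N_i\cong R,
\]
in which the unit $e_i$ of $R_i$ has trace $\alpha_i$ in $N_0$. If there is a last index $i$, we take $R_i=N_{i-1}$ and $N_i=0$ there. By (a) and (c), each $Q_l=R_1\oplus\dots\oplus R_l\oplus N_l$ is coarse in $R$. The $e_i$ have sum $1$, so $Q=\bigoplus_iR_i$ is a unital subalgebra of $R$. For $i,j\le l$,
\[
e_i\big(L^2(R)\ominus L^2(Q)\big)e_j=e_i\big(L^2(R)\ominus L^2(Q_l)\big)e_j ,
\]
and this is a normal $R_i\vt R_j\op$--module. Summing over $i$ and $j$ shows that $Q$ is coarse in $R$, as required.

Now form a chain of coarse inclusions
\[
P\subseteq L(S_\infty)\subseteq L(\Z\wr S_\infty)\subseteq M,
\]
using the preceding paragraphs, Lemma \ref{lem:wreath} and Theorem \ref{thm:popa} in turn. By (a), $L^2(M)\ominus L^2(P)$ embeds in $\Cc_P^\infty$. By Lemma \ref{lem:wreath} it contains $\Cc_{L(S_\infty)}^\infty$, and hence $\Cc_P^\infty$. Two bimodules which embed in one another are isomorphic.
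\end{proof}

\begin{cor}\label{cor:transfer}
With $P\subseteq M$ as in Theorem \ref{thm:embed}, every masa $A$ of $P$ is a masa in $M$, and
\[
L^2(M)\cong L^2(P)\oplus\Cc^\infty
\]
as $A$--bimodules. If $A$ is singular in $P$, then it is singular in $M$.
\end{cor}

\begin{proof}
The algebra $A$ is diffuse because $P$ is. As an $A$--bimodule, $\Cc_P^\infty$ both contains and embeds in $\Cc^\infty$, so it is isomorphic to $\Cc^\infty$. Now apply Lemma \ref{lem:graph}(ii).
\end{proof}

\section{Values of the invariant}\label{sec5}

The building blocks come from \cite[Example 5.1]{SS} and \cite[Examples 6.2 and 6.3]{DSS}. We recall them in the form that we need.

\begin{exm}\label{ex:blocks}
For $n\in\N$, let $H_n$ be the multiplicative group of nonzero rationals whose $2$--adic valuation is divisible by $n$. Let $H_\infty$ consist of those of valuation $0$. In each case $\mathbb Q\rtimes H_n$ is amenable and i.c.c., and $H_n$ has $n$ nontrivial double cosets in it, all with trivial stabilizer. So $A_n=L(H_n)$ is a masa in $R$ with
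\[
L^2(R)\cong L^2(A_n)\oplus\Cc^n .
\]

Put $D_n=A_n\vt A_\infty$, a masa in $P_n=R\vt R$. Use coordinates $(s_1,s_2)$ for the left action of $D_n$ and $(t_1,t_2)$ for the right action. Multiplying out the tensor product splits $L^2(P_n)\ominus L^2(D_n)$ into three parts with mutually singular measures:
\begin{itemize}
\item[(i)] $\Cc^n\otimes L^2(A_\infty)$, of multiplicity $n$ for Lebesgue measure on the three dimensional set $\{s_2=t_2\}$;
\item[(ii)] $L^2(A_n)\otimes\Cc^\infty$, of multiplicity $\infty$ for Lebesgue measure on the three dimensional set $\{s_1=t_1\}$;
\item[(iii)] $\Cc^n\otimes\Cc^\infty$, of multiplicity $\infty$ for the product measure.
\end{itemize}
For each of these measures the conditional distribution of $(t_1,t_2)$ given $(s_1,s_2)$ has no atoms, so graphs are null. By Lemma \ref{lem:graph}(i), $D_n$ is singular in $P_n$. $\hfill\square$
\end{exm}

To tell masas apart we use a support projection, following the method of \cite[Section 6]{DSS}. For free group factors, uncountable families with a fixed Puk\'anszky invariant were found by Mukherjee, \cite{M}.

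\begin{thm}\label{thm:exist}
Let $M$ be any separable $\mathrm{II}_1$ factor and let $E\subseteq\N\cup\{\infty\}$ contain $\infty$. Then $M$ has singular masas $A^{(\alpha)}$, $0<\alpha<1$, with $\Puk(A^{(\alpha)})=E$, no two of which are conjugate by an automorphism of $M$.
\end{thm}

\begin{proof}
Let
\[
A^{(\alpha)}=L^\infty(\I)\oplus\bigoplus_{n\in E}D_n\ \subseteq\ P=L^\infty(\I)\oplus\bigoplus_{n\in E}P_n .
\]
Give the first summand weight $1-\alpha$, and give the others positive weights with sum $\alpha$. Then $P$ is diffuse and amenable, and $A^{(\alpha)}$ is a singular masa in $P$ by Example \ref{ex:blocks}. Embed $P$ in $M$ by Theorem \ref{thm:embed}. By Corollary \ref{cor:transfer}, $A^{(\alpha)}$ is a singular masa in $M$, and
\[
L^2(M)\ominus L^2(A^{(\alpha)})\cong\Cc^\infty\oplus\bigoplus_{n\in E}\big(L^2(P_n)\ominus L^2(D_n)\big).
\]
The parts (iii) of Example \ref{ex:blocks} are absorbed by $\Cc^\infty$, by Lemma \ref{lem:mult}(i). The measures of the parts (i) and (ii), as $n$ varies, are singular with respect to one another and to the product measure. So the multiplicities are $\infty$ and the numbers $n\in E$, and $\Puk(A^{(\alpha)})=E$.

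Consider the part of $L^2(M)\ominus L^2(A^{(\alpha)})$ which is singular with respect to the product measure. The smallest projection of $A^{(\alpha)}$ acting as the identity on the left of this part is the unit of $\bigoplus_{n\in E}D_n$. Its trace, $\alpha$, is a conjugacy invariant of the masa.
\end{proof}

Combining the two directions gives our main result.

\begin{thm}\label{thm:main}
Let $M$ be a separable $\mathrm{II}_1$ factor with $h(M)>0$. For example, $M$ may be a free group factor, or $L(\F_k*\Gamma)$ with $2\le k\le\infty$ and $\Gamma$ a countable hyperlinear group, or a free product of two diffuse algebras which embed in an ultrapower of $R$. For $E\subseteq\N\cup\{\infty\}$ the following are equivalent:
\begin{itemize}
\item[(i)] $E=\Puk(A)$ for some masa $A\subseteq M$;
\item[(ii)] $E$ is the Puk\'anszky invariant of a continuum of pairwise nonconjugate singular masas in $M$;
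\item[(iii)] $\infty\in E$.
\end{itemize}
\end{thm}

\begin{proof}
Corollary \ref{cor:infty} gives (i)$\Rightarrow$(iii), Theorem \ref{thm:exist} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. The examples have positive entropy by \eqref{eq:hfree} and the discussion preceding it.
\end{proof}

\begin{rem}
Some hypothesis on $M$ is needed for (i)$\Rightarrow$(iii), since $R$ has masas with every nonempty invariant, \cite{W}. Our proof of this implication requires microstates. It does not decide whether $\infty\in\Puk(A)$ for all masas of $L(\F_k*\Gamma)$ when $\Gamma$ is not hyperlinear. Theorem \ref{thm:exist} does apply to such a factor. $\hfill\square$
\end{rem}

\section{The measure--multiplicity invariant}\label{sec6}

We say that an $L^\infty(\I)$--bimodule $\Hc$ \emph{occurs} in a $\mathrm{II}_1$ factor $M$ if there is a trace preserving identification of $L^\infty(\I)$ with a masa of $M$ under which $L^2(M)\cong\Hc$. The measure--multiplicity invariant of the masa, \cite{NS,DSS}, is given by the measure class and multiplicity function of $\Hc$. Describing the bimodules which occur in $M$ therefore describes the values of this invariant.

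We need the solution of the coarseness conjecture of Hayes and Popa. It rests on the random matrix proof of the Peterson--Thom conjecture due to Hayes, Belinschi--Capitaine and Bordenave--Collins, and it was not used in the previous sections.

\begin{thm}[{\cite[Theorem 1.1]{HJK}}]\label{thm:hjk}
Every maximal amenable subalgebra of a free group factor is coarse.
\end{thm}

\begin{thm}\label{thm:mm}
Let $2\le k\le\infty$. For an $L^\infty(\I)$--bimodule $\Hc$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Hc$ occurs in $L(\F_k)$;
\item[(ii)] $\Hc$ occurs in every separable $\mathrm{II}_1$ factor;
\item[(iii)] $\Hc$ occurs in $R$ and contains a copy of $\Cc^\infty$;
\item[(iv)] $\Hc\cong L^2(P)\oplus\Cc^\infty$ for some separable amenable tracial algebra $P$ containing $L^\infty(\I,\lambda)$ as a masa.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iv). Let $A\subseteq M=L(\F_k)$ be a masa with $L^2(M)\cong\Hc$. By Zorn's lemma $A$ lies in a maximal amenable subalgebra $P$, and it is a masa there. By Theorem \ref{thm:hjk}, the $A$--bimodule $\Kc=L^2(M)\ominus L^2(P)$ embeds in $\Cc^\infty$. By Theorem \ref{thm:coarse}, $\Hc$ contains $\Cc^\infty$. Two applications of Lemma \ref{lem:mult}(i) give
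\[
\Hc\cong\Hc\oplus\Cc^\infty\cong L^2(P)\oplus\Kc\oplus\Cc^\infty\cong L^2(P)\oplus\Cc^\infty .
\]

(iv)$\Rightarrow$(ii). The algebra $P$ is diffuse because it contains a diffuse unital subalgebra, so Corollary \ref{cor:transfer} applies.

The implication (ii)$\Rightarrow$(i) is trivial, so (i), (ii) and (iv) are equivalent. Together (ii) and (iv) give (iii). Finally, (iii) implies (iv) with $P=R$, by Lemma \ref{lem:mult}(i).
\end{proof}

Thus no separable $\mathrm{II}_1$ factor has fewer measure--multiplicity invariants than a free group factor. We end with the case $P=A$.

\begin{cor}
If a masa $A$ in a free group factor $M$ is maximal amenable, then $L^2(M)\ominus L^2(A)\cong\Cc^\infty$. In particular $\Puk(A)=\{\infty\}$, and $A$ has the same measure--multiplicity invariant as a generator masa.
\end{cor}

\begin{proof}
By Theorem \ref{thm:hjk}, $L^2(M)\ominus L^2(A)$ is absolutely continuous with respect to $\lambda^2$. Apply Corollary \ref{cor:infty}.
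\end{proof}

The radial masa is maximal amenable, \cite{CFRW}. For that masa the conclusion was obtained by explicit calculation in \cite{Rad,DM}.

\end{document}
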